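\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator*{\PP}{\mathbb{P}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Fooling sparse PTFs of any total degree in Gaussian space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complexity of a polynomial threshold function (PTF) $\sgn(p(x))$ is usually measured either by the degree of $p$ or by its number of monomials. The known pseudorandom generators (PRGs) for PTFs of Gaussians all pay for the total degree, and they give nothing once it exceeds $\sqrt n$. We show that one can pay for the \emph{logarithm of the number of monomials} instead.

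We construct an explicit PRG with seed length $(D\log(sn)/\eps)^{O(1)}$ that $\eps$-fools the sign of every real polynomial in $n$ Gaussian variables with $s$ monomials and degree at most $D$ in each variable. The total degree and the coefficients are unrestricted. In particular, a polylogarithmic seed fools all multilinear PTFs with quasi-polynomially many terms. The analysis rests on two structural results. First, a mild random restriction turns such a PTF into the sign of a single monomial. Second, we prove an isolation lemma in which the winner beats each competitor by an amount proportional to the distance between them.
\end{abstract}

\section{Introduction}

Taking the sign of a real polynomial gives one of the most basic families of nonlinear tests. This paper is about generating, from a short seed, a vector that such tests cannot tell from a standard Gaussian. We measure a polynomial by the length of its list of monomials. Write $x^a=\prod_i x_i^{a_i}$, and let $\sgn(t)$ be $1$ for $t\ge0$ and $-1$ otherwise.

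\begin{definition}
A polynomial $p:\R^n\to\R$ is \emph{$(s,D)$-sparse} if $p(x)=\sum_{a\in A}c_ax^a$ with $A\subseteq\{0,1,\dots,D\}^n$, $|A|\le s$, and nonzero real coefficients $c_a$. We then call $\sgn(p)$ an $(s,D)$-sparse PTF.
\end{definition}

\begin{definition}
A map $G:\{0,1\}^r\to\R^n$ \emph{$\eps$-fools} $f:\R^n\to\{\pm1\}$ if, for a uniform seed $y$ and $x\sim N(0,1)^n$,
\[
\big|\PP[f(G(y))=1]-\PP[f(x)=1]\big|\le\eps .
\]
Its \emph{seed length} is $r$. It is \emph{explicit} if it can be evaluated in time polynomial in $n$ and $r$.
\end{definition}

Previous work on this problem is organized around the total degree $d$. The generators of Meka and Zuckerman \cite{MZ13} and Kane \cite{Kan11,Kan14} have seed length at least exponential in $d$. O'Donnell, Servedio and Tan \cite{OST20} made the dependence quasi-polynomial. Kelley and Meka \cite{KM22}, and independently O'Donnell, Servedio, Tan and Kane \cite{OSTK21}, made it polynomial. Most recently, Diakonikolas and Kane \cite{DK26} proved that $\widetilde O(d^2/\eps^2)$-wise independent Gaussians suffice, which is optimal for bounded independence up to logarithms. None of these bounds is below $d^2$. They therefore say nothing about a multilinear polynomial with $n$ monomials of degree $n/2$ each.

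Counting gives no reason for the total degree to matter. By the VC theorem, a random set of $\mathrm{poly}(n,s,\log(D+1),1/\eps)$ points fools all $(s,D)$-sparse PTFs. For algebraic tests, explicit constructions governed by sparsity are known. Examples are the hitting sets of Klivans and Spielman \cite{KS01} and the generators for Boolean-valued sparse polynomials in \cite{LVW93,CHLLTV26}. We know of no comparable result for signs of real polynomials of Gaussians.

\subsection{Main Results}

We give a generator whose seed length is polylogarithmic in the number of monomials.

\begin{thm}[PRG for sparse PTFs]\label{th:main}
There is a constant $C$ such that for all $n,s\ge2$, $D\ge1$ and $0<\eps<1/10$, there is an explicit generator with seed length
\[
\left(\frac{D\log(sn)}{\eps}\right)^{C}
\]
that $\eps$-fools every $(s,D)$-sparse PTF on $\R^n$.
\end{thm}

A polynomial of total degree $d$ is $((n+1)^d,d)$-sparse. So Theorem~\ref{th:main} contains the main theorem of \cite{KM22,OSTK21}, up to a polynomial in the seed length. It also covers polynomials of degree up to $nD$. For multilinear polynomials and constant error, the seed is polylogarithmic for quasi-polynomial $s$, and it remains $o(n)$ up to $s=2^{n^{c}}$ for some constant $c>0$. By enumerating seeds, one can estimate the Gaussian measure of $\{p\ge0\}$ to any fixed additive error in deterministic quasi-polynomial time, for any multilinear $p$ given as a list of monomials.

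The generator is simple. Its signs come from a small-bias space, and its magnitudes are $k$-wise independent. Bounded independence alone cannot work, because of $p=x_1x_2\cdots x_n$.

\paragraph{Sparse PTFs collapse to a monomial.}
The same example shows that a sparse PTF need not become constant under a random restriction. We prove that this is the only obstruction. Our restrictions leave two candidate values for a few coordinates and fix the rest.

\begin{definition}\label{def:rest}
Let $\nu$ be a distribution on $\R$. A \emph{$\delta$-resampling} of $v\in\R^n$ replaces each coordinate, independently with probability $\delta$, by a fresh sample from $\nu$. A \emph{$\delta$-restriction} is a pair $\rho=(v^{+},v^{-})$, where $v^+\sim\nu^n$ and $v^-$ is a $\delta$-resampling of $v^+$. For $z\in\{\pm\}^n$ put $\rho(z)=(v_i^{z_i})_{i\le n}$. We write $x\sim\rho$ for $x=\rho(z)$ with $z$ uniform.
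\end{definition}

\begin{thm}\label{th:rest}
Let $p\neq0$ be $(s,D)$-sparse, let $\nu=N(0,1)$, and let $\delta\le(\eps/(D\log(sn)))^{C}$ for a large constant $C$. With probability at least $1-\eps$ over a $\delta$-restriction $\rho$, there are $a\in A$ and $\tau\in\{\pm1\}$ such that
\[
\PP_{x\sim\rho}\big[\sgn(p(x))=\sgn(\tau x^a)\big]\ge1-\eps .
\]
\end{thm}

For example, if all exponents are even, then $\sgn(p)$ is stable under resampling at a rate that does not depend on the total degree.

\paragraph{Isolation at every scale.}
The logarithm of the size of a monomial is an affine function of $(\log|x_i|)_i$. The main new ingredient says that the largest of these affine functions wins by a wide margin.

\begin{lem}\label{lm:isolation}
Let $A\subseteq\{0,\dots,D\}^n$ be nonempty with $|A|\le s$. Let $\beta_a$ be arbitrary reals and put $S_a(x)=\beta_a+\sum_ia_i\log|x_i|$. Set $\sigma=c\,\eps/(D^2\log^3(nsD/\eps))$ for a small constant $c>0$. With probability at least $1-\eps$ over $x\sim N(0,1)^n$, there is $a\in A$ with
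\[
S_a(x)-S_b(x)\ \ge\ \sigma\,\|a-b\|\qquad\text{for all }b\in A .
\]
\end{lem}

Here $\|\cdot\|$ is the Euclidean norm. The standard deviation of $S_a-S_b$ is of order $\|a-b\|$, so the margin is a polylogarithmic fraction of the natural scale for all competitors at once. The classical isolation lemmas \cite{MVV87,KS01,BV06} allow families of any size, but they guarantee a gap of only $1/\mathrm{poly}(n)$. A union bound over pairs gives only $\|a-b\|/\mathrm{poly}(s)$.

\paragraph{Scope and related work.}
We have not optimized the exponent $C$, which is large. For dense polynomials of low degree the bounds of \cite{KM22,DK26} are better than ours. We do not obtain a polylogarithmic dependence on $D$ or on $1/\eps$. We also do not treat the cube $\{\pm1\}^n$, where all monomials have the same magnitude and Lemma~\ref{lm:isolation} has no analogue.

Two earlier theorems are essential to the proof: the derivative bound of \cite{KM22}, and the recent proof of the asymptotic Gotsman--Linial conjecture \cite{OAI26}. The closest precedent for our sandwiching argument is \cite{DK26}, which smooths indicators of well-behaved regions into low-degree weights using a wave operator. Other borrowed ideas are credited where they appear.

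\section{Proof Overview}

We first explain how a restriction theorem yields the generator, and then why the restriction theorem holds. In this section ``small'' means $\mathrm{poly}(D,\log(sn),1/\eps)$.

\subsection{Analysis of the PRG}

We describe $\sgn(p)$ by a short list of \emph{certificates} $P_{a,\tau}$, indexed by $a\in A$ and $\tau\in\{\pm1\}$. Each certificate is a sum of functions that depend on a small number of coordinates. Wherever $P_{a,\tau}$ is positive, $p$ has the same sign as $\tau c_ax^a$.

We show that on most restrictions $\rho$ one certificate $P_j$ is concentrated around a positive mean $\mu_\rho$. Let $g_j(\rho)$ be $\mu_\rho^{-1/2}$ on the restrictions assigned to $j$, and $0$ on the others. Averaging $g_j$ over the restrictions through a point $x$ has the effect of noise. The result is therefore extremely close to a function $F_j$ of low order. Then $P_jF_j^2$ approximates the indicator of the region served by $j$, and it is positive only where $P_j$ is.

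Summing $P_jF_j^2$ over the certificates that predict a positive sign gives a function $u$. It approximates $\1[p>0]$ and is never positive where $p\le 0$. So $2u-u^2$ is a pointwise lower bound for $\1[p>0]$, as in the work of Bazzi \cite{Baz09} and Braverman \cite{Bra10}. Each of its terms is a parity of signs times a function of low order, and our generator fools such terms. No hybrid argument is needed, and all the structural statements concern truly random inputs.

\subsection{Isolation and simplification under restrictions}

Call $a$ the \emph{anchor} at $x$ if $|c_ax^a|$ is the largest term, after a fixed tie-breaking perturbation. Divide $p$ by that term. If $b$ is near $a$, the ratio $x^b/x^a$ involves few variables. If $b$ is far from $a$, Lemma~\ref{lm:isolation} makes the ratio exponentially small. The near terms may cancel, but the derivative bound of \cite{KM22} limits the cancellation in terms of $D$ and $\log(sn)$. The far terms are therefore negligible. The certificate consists of the near terms, minus a penalty that is large whenever some far term matters. Lemma~\ref{lm:isolation} also shows that the anchor survives a first restriction. After a second restriction its certificate is concentrated.

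To prove Lemma~\ref{lm:isolation}, consider for each $a$ the region where $a$ is an approximate winner. We translate these regions by short vectors $m_a$ so that they become disjoint. Their measures then sum to little more than $1$, and so the approximate winner is usually unique. Suitable vectors exist, by duality, unless $A$ supports a reversible Markov chain that moves a lot but has almost no drift. Such a chain would behave like a martingale for a long time. An entropy bound shows that this is impossible on $s$ integer points of a box.

\section{Preliminaries}

\textbf{Conventions.} Throughout, $n,s\ge2$, $D\ge1$, $0<\eps<1/10$, and
\[
L=\log(nsD/\eps),\qquad K=DL/\eps .
\]
The letters $C$ and $c$ denote large and small positive absolute constants, which may change from line to line. All parameters chosen below depend only on $n,s,D,\eps$. We assume $p\ne0$. For functions, $\|\cdot\|_r$ is the $L^r$ norm. For vectors, $|\cdot|_1$ is the $\ell_1$ norm. An integer vector satisfies $|v|_1\le\|v\|^2$.

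\medskip\noindent\textbf{Truncation.} Let $q$ be the quantile function of $|N(0,1)|$. From now on $\nu$ is the law of $\xi\,q(U)$, where $\xi$ is a uniform sign and $U$ is uniform on $[\eps/n,1-\eps/n]$. Let $\Omega$ be its support. Then $\nu^n$ is within $2\eps$ of $N(0,1)^n$ in total variation, and
\[
\big|\log|x_i|\big|\le L\qquad\text{for all }x\in\Omega^n .
\]
Also $(\log q)'=1/(2q\varphi(q))\le Cn/\eps$ on this interval, where $\varphi$ is the Gaussian density. Probabilities refer to $\nu^n$ unless we say otherwise.

\medskip\noindent\textbf{Low-order functions and noise.} A function on $\Omega^n$ has \emph{order} at most $k$ if it is a finite sum of bounded measurable functions of at most $k$ coordinates each. Let $h=\sum_{j=0}^nh^{=j}$ be the Efron--Stein decomposition \cite[Ch.~8]{OD14}. Its terms are orthogonal, and $h^{=j}$ has order at most $j$ when $h$ is bounded. For complex $w$ put $N_wh=\sum_jw^jh^{=j}$. For $w\in[0,1]$, the operator $N_w$ averages over a $(1-w)$-resampling.

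\medskip\noindent\textbf{Restrictions.} The following facts can be checked one coordinate at a time. Let $\rho$ be a $\delta$-restriction.
\begin{itemize}
\item If $x,x'\sim\rho$ are independent given $\rho$, then $x\sim\nu^n$ and $x'$ is a $(\delta/2)$-resampling of $x$.
\item If $P$ has order at most $d$, then $z\mapsto P(\rho(z))$ has degree at most $d$ on the cube.
\item A \emph{$\delta'$-subcube} is obtained from a uniform $z\in\{\pm1\}^n$ by freeing a set $V$ that contains each coordinate independently with probability $\delta'$. Let $z^{\oplus V}$ be $z$ with $V$ flipped. Then $(\rho(z),\rho(z^{\oplus V}))$ is a $\delta\delta'$-restriction, and its random point is the image under $\rho$ of a uniform point of the subcube.
\end{itemize}

\noindent\textbf{Two known theorems.} Let $\|\nabla^kp(x)\|$ be the Euclidean norm of the list of $k$th partial derivatives of $p$ at $x$.

\begin{thm}[\cite{KM22}]\label{th:km}
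Let $p$ have total degree at most $d$. With probability at least $1-\eps$ over $x\sim N(0,1)^n$, we have $\|\nabla^kp(x)\|\le(Cd^3/\eps)\|\nabla^{k-1}p(x)\|$ for all $k\ge1$.
\end{thm}

\begin{thm}[\cite{OAI26}, noise sensitivity form]\label{th:gl}
Let $Q$ be a real polynomial of degree at most $d$ on $\{\pm1\}^n$. Let $z$ be uniform, and obtain $z'$ by flipping each coordinate independently with probability $\delta\le1/2$. Then $\PP[\sgn Q(z)\ne\sgn Q(z')]\le Cd\sqrt\delta$.
\end{thm}

\section{Random restrictions of sparse polynomials}

We deduce Theorem~\ref{th:rest} from the next two statements. They are proved in Sections~\ref{sec:cert} and~\ref{sec:cube}, after Lemma~\ref{lm:isolation}.

\begin{prop}[Certificates]\label{pr:cert}
There are $d\le K^C$, $1\le W\le e^{K^C}$, $e^{-K^C}\le\kappa\le1$ and $K^{-C}\le\delta_1\le 1$ with the following property. For every $(s,D)$-sparse $p$ there are a map $x\mapsto a(x)\in A$ and functions $P_{a,\tau}:\Omega^n\to[-W,W]$ of order at most $d$, for $a\in A$ and $\tau\in\{\pm1\}$, such that:
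\begin{enumerate}
\item[(i)] If $P_{a,\tau}(x)>0$, then $\tau\sgn(c_ax^a)\,p(x)\ge\kappa\sum_{b\in A}|c_bx^b|$.
\item[(ii)] $\PP[\max_\tau P_{a(x),\tau}(x)\ge4]\ge1-O(\eps)$.
\item[(iii)] If $x'$ is a $\delta$-resampling of $x\sim\nu^n$ with $\delta\le\delta_1$, then $\PP[a(x)\ne a(x')]=O(\eps)$.
\end{enumerate}
\end{prop}

\begin{lem}[Concentration on subcubes]\label{lm:cube}
Let $P:\{\pm1\}^n\to[-W,W]$ have degree at most $d$, where $W\ge1$. Let $0<\eta\le1/(600d)$ and $\delta\le1/2$. The mean $\mu$ and variance $v$ of $P$ on a $\delta$-subcube satisfy
\[
\PP\big[v>2\eta^2\max(\mu^2,1)\big]\le Cd^3\log(nW/\eta)\sqrt\delta/\eta .
\]
\end{lem}

A \emph{label} is a pair $j=(a,\tau)$. The label $j(x)$ of a point is the pair $(a(x),\tau)$, where $\tau$ maximizes $P_{a(x),\tau}(x)$. Call $j$ \emph{admissible} for $\rho$ if, for $x\sim\rho$, the variable $P_j(x)$ has mean $\mu\ge1$ and variance at most $\eps\mu^2$. Let $j(\rho)$ be an admissible label that maximizes $\PP_{x\sim\rho}[j(x)=j]$, and let $\mu_\rho$ be its mean. Put $j(\rho)=\bot$ if no label is admissible.

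\begin{thm}\label{th:label}
There is $\delta_0\ge K^{-C}$ such that for a $\delta$-restriction $\rho$ with $\delta\le\delta_0$, and for $x\sim\rho$,
\[
\PP\big[\,j(\rho)=j(x)\ \text{ and }\ P_{j(x)}(x)>0\,\big]\ge1-O(\eps).
\]
\end{thm}

\begin{proof}
Let $\eta=\min(\eps,1/(600d))$. Choose $K^{-C}\le\delta_2\le1/2$ so that the bound in Lemma~\ref{lm:cube} is at most $\eps$ at rate $\delta_2$, and set $\delta_0=\delta_1\delta_2$. Generate $\rho$ from a $\delta_1$-restriction $\rho_1$ and a $(\delta/\delta_1)$-subcube. Independently draw $x^0\sim\rho_1$, and put $a=a(x^0)$. Let $\mu_\tau$ be the mean of $P_{a,\tau}$ on $\rho$. Let $J=(a,\tau)$, where $\tau$ has the larger mean.

With probability $1-O(\eps)$ all of the following hold.
\begin{itemize}
\item $a(x)=a$ and $\max_\tau P_{a,\tau}(x)\ge4$. This is Proposition~\ref{pr:cert}(ii) and (iii).
\item For both $\tau$, the variance of $P_{a,\tau}$ on $\rho$ is at most $2\eta^2\max(\mu_\tau^2,1)$. This is Lemma~\ref{lm:cube}, applied after fixing $\rho_1$ and $x^0$.
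\item For both $\tau$, we have $|P_{a,\tau}(x)-\mu_\tau|\le\frac12\max(|\mu_\tau|,1)$. This is Chebyshev's inequality.
\end{itemize}
On this event, the sign with $P_{a,\tau}(x)\ge4$ has $\mu_\tau\ge2$. By (i), the other sign has $P_{a,-\tau}(x)\le0$, and hence $\mu_{-\tau}<1$. So $J$ is admissible and equals $j(x)$.

Given all the choices that determine $\rho$ and $J$, the point $x$ is still distributed as $x\sim\rho$. By the maximality in its definition, $j(\rho)$ therefore equals $j(x)$ with probability $1-O(\eps)$. Finally, $P_{j(x)}(x)>0$ with probability $1-O(\eps)$ by (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rest}]
Apply Theorem~\ref{th:label} with $c\eps^2$ in place of $\eps$. A Gaussian restriction can be coupled to agree with a truncated one except with probability $4c\eps^2$. If $j(\rho)=j(x)=(a,\tau)$ and $P_{a,\tau}(x)>0$, then $\sgn p(x)=\sgn(\tau c_ax^a)$ by Proposition~\ref{pr:cert}(i). This fails with probability at most $\eps^2$. Now apply Markov's inequality over $\rho$.
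\end{proof}

\subsection{Proof of Lemma~\ref{lm:isolation}}

The core of the proof is a statement about integer vectors that involves no randomness.

\begin{lem}\label{lm:monotone}
Let $A\subseteq\{0,\dots,D\}^n$ have $|A|\le s$, and let $\Gamma=CD^2\log s\,\log(2nD)$. There are vectors $m_a\in\R^n$ with $\|m_a\|\le\Gamma$ such that
\[
\ip{m_a-m_b}{a-b}\ge\|a-b\|\qquad\text{for all }a,b\in A .
\]
\end{lem}

\begin{proof}
Assume $|A|\ge2$. Given weights $w_{ab}=w_{ba}\ge0$ on pairs of distinct points, put $g_a=\sum_bw_{ab}(b-a)$ and $G=\sum_a\|g_a\|$. Then
\[
\sum_{\{a,b\}}w_{ab}\ip{m_a-m_b}{a-b}=-\sum_a\ip{m_a}{g_a},
\]
and the maximum of this expression over $\|m_a\|\le\Gamma$ is $\Gamma G$. By the minimax theorem, it suffices to show that every choice of weights satisfies $\sum_{\{a,b\}}w_{ab}\|a-b\|\le\Gamma G$.

All distances lie in $[1,D\sqrt n]$. Fix a power of two $r$, and call a pair \emph{marked} if $r\le\|a-b\|<2r$. There are $O(\log(2nD))$ relevant values of $r$, so it is enough to prove
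\begin{equation}\label{eq:scale}
\sum_{\{a,b\}\text{ marked}}w_{ab}\|a-b\|\le8tG,\qquad\text{where }t=2^{11}D^2\log s .
\end{equation}
Let $w_a$ be the total weight of the marked pairs containing $a$. We may assume that these are not all zero, and rescale so that $\sum_aw_a=1/2$. The left side of \eqref{eq:scale} is then at most $r/2$.

Put $\pi_a=w_a+1/(2|A|)$, which is a probability vector. Consider the continuous-time chain $(X_y)_{0\le y\le t}$ that starts from $\pi$ and jumps from $a$ to $b$ at rate $w_{ab}/\pi_a$. It is stationary and reversible. Marked jumps occur at rate at most $1$ from every state, and at rate $1/2$ on average. Let $M$ be the sum of the marked jumps up to time $t$, minus its compensator. We estimate $\E\ip{X_t-X_0}{M}$ in two ways. (Metric inequalities are proved from reversible chains in a similar spirit in \cite{NPSS06}.)

\emph{Lower bound.} Write
\[
X_t-X_0=M_0+\int_0^t\frac{g_{X_y}}{\pi_{X_y}}\,dy,
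\]
where $M_0$ is the compensated sum of all jumps. The covariance $\E\ip{M_0}{M}$ is the expected sum of the squared lengths of the marked jumps. It is therefore at least $r^2t/2$.

Now condition on $X_y$ for a fixed time $y$. By reversibility, the chain read forward or backward from time $y$ makes marked jumps at rate at most $1$. So the expected number of marked jumps is at most $t$. The compensator of $M$ always has norm at most $2rt$. Hence $\E[\|M\|\mid X_y]\le4rt$. Since $\E\|g_{X_y}/\pi_{X_y}\|=G$, we get
\begin{equation}\label{eq:lower}
\E\ip{X_t-X_0}{M}\ge r^2t/2-4rt^2G .
\end{equation}

\emph{Upper bound.} Fix $z\in A-A$. A marked jump $\Delta$ is an integer vector, so
\[
|\ip z\Delta|\le D|\Delta|_1\le D\|\Delta\|^2\le J:=4Dr^2 .
\]
Thus $\ip zM$ is a compensated sum of jumps that have size at most $J$ and total rate at most $1$. The exponential martingale and the inequality $e^y-1-y\le y^2$ for $|y|\le1$ give $\E e^{\lambda\ip zM}\le e^{t\lambda^2J^2}$ for $0<\lambda\le1/J$. There are at most $s^2$ choices of $z$. Taking $\lambda=J^{-1}\sqrt{2\log s/t}$, we obtain
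\[
\E\ip{X_t-X_0}{M}\le\E\max_{z\in A-A}\ip zM\le\frac{2\log s}{\lambda}+t\lambda J^2=2J\sqrt{2t\log s}=\frac{r^2t}{4}.
\]
Comparing with \eqref{eq:lower} gives $r\le16tG$, which proves \eqref{eq:scale}.
\end{proof}

The rest of the argument bounds total measure by disjointness, in the tradition of Nazarov \cite{Naz03}. Translates of optimality regions are also used by Friedlander \cite{Fri26} for $0/1$ polytopes.

\begin{proof}[Proof of Lemma~\ref{lm:isolation}]
Let $u=(\log|x_i|)_i$, and view $S_a=\beta_a+\ip au$ as a function of $u$. The density $h$ of $u$ is proportional to $\exp\sum_i(u_i-e^{2u_i}/2)$. For a fixed $m$ with $\|m\|\le1$,
\[
\log\frac{h(u)}{h(u+m)}=\sum_i\Big(\frac{e^{2m_i}-1}{2}\,x_i^2-m_i\Big).
\]
This sum has mean $O(\|m\|^2)$, and the coefficients of the $x_i^2$ form a vector of norm $O(\|m\|)$. By Bernstein's inequality it is at most $C\|m\|L$, except with probability $e^{-L}$. So every Borel set $E$ satisfies
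\begin{equation}\label{eq:shift}
\PP[u\in E]\le e^{C\|m\|L}\,\PP[u\in E+m]+e^{-L}.
\end{equation}

Define
\[
E_a=\{u:\ S_b(u)\le S_a(u)+\sigma\|a-b\|\text{ for all }b\in A\},
\]
and take $m_a$ from Lemma~\ref{lm:monotone}. We claim that the sets $E_a+3\sigma m_a$ are pairwise disjoint. Let $u\in E_a$ and $v\in E_b$ with $a\ne b$. Adding the two defining inequalities gives $\ip{b-a}{u-v}\le2\sigma\|a-b\|$. If $u-v=3\sigma(m_b-m_a)$, the same quantity would be at least $3\sigma\|a-b\|$. This proves the claim.

Since $\Gamma\le CD^2L^2$, we have $\|3\sigma m_a\|\le Cc\eps/L$. For small enough $c$, \eqref{eq:shift} gives
\[
\sum_a\PP[u\in E_a]\le e^{Cc\eps}+se^{-L}\le1+\eps .
\]
Every $u$ lies in $E_a$ for the maximizing $a$. So with probability at least $1-\eps$, it lies in exactly one set $E_a$.

Suppose it does, and let $b\ne a$. We argue as in Ekeland's variational principle \cite{Eke74}. Since $u\notin E_b$, there is $b'$ with $S_{b'}>S_b+\sigma\|b-b'\|$. Repeat from $b'$. The scores increase strictly, so the walk stops, and it can stop only at $a$. By the triangle inequality, $S_a-S_b\ge\sigma\|a-b\|$.
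\end{proof}

\subsection{Construction of the certificates}\label{sec:cert}

We first bound the cancellation among the terms of $p$.

\begin{lem}\label{lm:cancel}
Let $B=CDL^3$. With probability at least $1-3\eps$, we have $\max_a|c_ax^a|\le e^B|p(x)|$.
\end{lem}

\begin{proof}
Fix $a\in A$. We build a low-degree polynomial that separates $a$ from the rest of $A$, following the probabilistic polynomial for OR in \cite{ABFR94}. For each $j=0,\dots,\lceil\log_2n\rceil$, draw $\lfloor6\log s\rfloor+1$ random subsets of $[n]$, each containing every coordinate independently with probability $2^{-j}$. Suppose $b$ differs from $a$ in $\ell\geq 1$ coordinates. A set drawn at level $j=\lceil\log_2\ell\rceil$ contains exactly one of them with probability at least $1/(2e)>1/6$. By a union bound, there is a family $\mathcal I$ of $O(L^2)$ sets in which this happens, for every $b\in A\setminus\{a\}$, for at least one set. Put
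\[
Q(y)=\prod_{I\in\mathcal I}\ \prod_{v=1}^D\Big(1-\frac1{v^2}\sum_{i\in I}(y_i-a_i)^2\Big).
\]
Then $Q(a)=1$, and $Q$ vanishes on $A\setminus\{a\}$. It has degree $k=O(DL^2)$, and $|Q|\le(nD^2)^{k}$ on $\{0,\dots,D\}^n$.

On this grid, Newton's interpolation formula gives $Q(b)=\sum_\alpha q_\alpha\prod_i\binom{b_i}{\alpha_i}$. The sum is over $\alpha\in\{0,\dots,D\}^n$ with $|\alpha|_1\le k$. The $q_\alpha$ are finite differences of $Q$, so $|q_\alpha|\le2^k(nD^2)^k$. The operator $x^\alpha\partial^\alpha/\alpha!$ multiplies $x^b$ by $\prod_i\binom{b_i}{\alpha_i}$. Hence
\[
c_ax^a=\sum_{b\in A}Q(b)\,c_bx^b=\sum_\alpha q_\alpha\,\frac{x^\alpha\,\partial^\alpha p(x)}{\alpha!}.
\]
The total degree of $p$ is at most $nD$. By Theorem~\ref{th:km}, with probability at least $1-3\eps$ over $\nu^n$ we have $|\partial^\alpha p(x)|\le e^{CL|\alpha|_1}|p(x)|$ for all $\alpha$. This event does not depend on $a$. The sum has at most $(n+1)^k$ terms, and $|x^\alpha|\le e^{kL}$. So it is at most $e^{CkL}|p(x)|$ in absolute value.
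\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cert}]
Take $\sigma$ from Lemma~\ref{lm:isolation} and $B$ from Lemma~\ref{lm:cancel}. Set
\[
\Delta=CDL^2,\qquad H=\Delta L/\eps,\qquad\Lambda=CL^2,\qquad\theta=e^{-B}.
\]

\noindent\textbf{Step 1: the anchor.} Define scores $S_a(x)=\log|c_ax^a|+\gamma_a$. For the moment, let the $\gamma_a$ be independent exponential variables with mean $\Delta/\eps$. They satisfy $\PP[\gamma_a>y+\Delta]\ge e^{-\eps}\PP[\gamma_a>y]$ for every real $y$. So for each fixed $x$, the top score exceeds all the others by more than $\Delta$ with probability at least $e^{-\eps}\ge1-\eps$. Also $\max_a\gamma_a>H$ has probability at most $se^{-L}<1/2$. By Markov's inequality we can fix $\gamma\in[0,H]^A$ so that this gap is present for all but a $2\eps$ fraction of $x$. Let $a(x)$ maximize $S_a(x)$, with ties broken in a fixed order.

For $b\neq a$ put $Y_{ab}=(S_b-S_a)/\|a-b\|$. This is a function of order $1$, and
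\begin{equation}\label{eq:ratio}
\Big|\frac{c_bx^b}{c_ax^a}\Big|\le\exp\big(H+\|a-b\|\,Y_{ab}(x)\big).
\end{equation}
Call $x$ \emph{good} if:
\begin{itemize}
\item for $a=a(x)$ and all $b\ne a$, we have $S_a-S_b>\Delta$ and $Y_{ab}\le-\sigma$;
\item $\max_b|c_bx^b|\le|p(x)|/\theta$;
\item $|Y_{ab}-\E Y_{ab}|\le\Lambda$ for all pairs $a\ne b$.
\end{itemize}
By the choice of $\gamma$, Lemmas~\ref{lm:isolation} and~\ref{lm:cancel}, and Hoeffding's inequality, $x$ is good with probability $1-O(\eps)$.

\medskip\noindent\textbf{Step 2: stability.} A $\delta$-resampling changes $S_b-S_a$ by a sum of independent symmetric terms. Each is at most $2DL$ in absolute value, and their total variance is at most $4\delta L^2\|a-b\|^2$. By Bernstein's inequality, with probability at least $1-\eps$ the change is at most
\[
C\big(\sqrt{\delta L^3}\,\|a-b\|+DL^2\big)
\]
for all pairs simultaneously. Take $\delta_1=c\sigma^2/L^3$, and take the constant in $\Delta$ large. The change is then at most $(\sigma\|a-b\|+\Delta)/2$. If $x$ is good, the maximizer does not move. This proves (iii).

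\medskip\noindent\textbf{Step 3: near and far terms.} If $a$ is not the anchor of any good point, set $P_{a,\tau}=-1$. Otherwise fix a good $x^0$ with $a(x^0)=a$. Let
\[
R=\frac{2(H+B+\log(8s))}{\sigma},\qquad W_0=s\,e^{H+2LR^2}.
\]
Call $b\in A$ \emph{near} if $\|a-b\|\le R$, and \emph{far} otherwise. Put
\[
p_a(x)=\sum_{b\text{ near}}\frac{c_bx^b}{c_ax^a}.
\]
Each term depends on at most $R^2$ coordinates. At $x^0$ each term has absolute value at most $e^H$. Moving to another point of $\Omega^n$ multiplies its absolute value by at most $e^{2L|a-b|_1}\le e^{2LR^2}$. So the absolute values of the near terms sum to at most $W_0$ everywhere. For the far terms, \eqref{eq:ratio} and the choice of $R$ give
\begin{equation}\label{eq:far}
Y_{ab}(x)\le-\sigma/2\text{ for all far }b\quad\Longrightarrow\quad\sum_{b\text{ far}}\Big|\frac{c_bx^b}{c_ax^a}\Big|\le\frac\theta8 .
\end{equation}

For far $b$ define the penalty
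\[
\phi_b(x)=\left(\frac{Y_{ab}(x)-\E Y_{ab}+\Lambda}{\Lambda-\sigma/2-\E Y_{ab}}\right)^{2r},\qquad r=\Big\lceil\frac{5\Lambda}{\sigma}\log\frac{8sW_0}{\theta}\Big\rceil .
\]
Evaluating at $x^0$ shows that $\E Y_{ab}\le\Lambda-\sigma$. So the denominator is at least $\sigma/2$. The numerator minus the denominator equals $Y_{ab}(x)+\sigma/2$. This has two consequences.
\begin{itemize}
\item If $Y_{ab}(x)\ge-\sigma/2$, then $\phi_b(x)\ge1$.
\item If $x$ is good and $a(x)=a$, then the numerator lies in $[0,2\Lambda]$ and the denominator exceeds it by at least $\sigma/2$. The ratio is then at most $1-\sigma/(5\Lambda)$, so $\phi_b(x)\le\theta/(8sW_0)$.
\end{itemize}

\noindent\textbf{Step 4: the certificate.} Define
\[
P_{a,\tau}=\frac8\theta\Big(\tau p_a-\frac\theta4-W_0\sum_{b\text{ far}}\phi_b\Big).
\]
Its order is at most $\max(R^2,2r)\le K^C$. Since $|Y_{ab}-\E Y_{ab}|\le2L\sqrt n$ everywhere, its absolute value is at most $e^{K^C}$.

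Suppose $P_{a,\tau}(x)>0$. Then $\tau p_a(x)>\theta/4$. Also every $\phi_b(x)$ is less than $1$, because $|p_a|\le W_0$. So \eqref{eq:far} applies, and it gives
\[
\frac{\tau p(x)}{c_ax^a}\ge\frac\theta8,\qquad\sum_b|c_bx^b|\le2W_0|c_ax^a| .
\]
This is (i), with $\kappa=\theta/(16W_0)$.

Finally, let $x$ be good, let $a=a(x)$, and let $\tau$ be the sign of $p(x)/(c_ax^a)$. Then $\tau p_a(x)\ge\theta-\theta/8$ by \eqref{eq:far}, and $W_0\sum_b\phi_b(x)\le\theta/8$. Hence $P_{a,\tau}(x)\ge4$, which is (ii).
\end{proof}

\subsection{Proof of Lemma~\ref{lm:cube}}\label{sec:cube}

This lemma is a Boolean counterpart of local hyperconcentration \cite{OST20,KM22}. As in \cite{KM22}, we compare consecutive orders of derivatives and reduce a vector of derivatives to a scalar by a random projection.

\begin{proof}
Let $V$ be the free set of the subcube, and let $f$ be the restriction of $P$ to it. For $0\le j\le d$ put
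\[
G_j^2=\sum_{I\subseteq V,\ |I|=j}\hat f(I)^2,\qquad H_j=\max(G_j,\eta^j).
\]
If $H_{j+1}\le\eta H_j$ for all $j<d$, then $v=\sum_{j\ge1}G_j^2\le2\eta^2H_0^2$, as desired. Otherwise say that the subcube \emph{fails at $j$}, where $j$ is the largest index for which the inequality is false. In that case $H_{j+1}=G_{j+1}$. Writing $G=G_{j+1}$, we have
\begin{equation}\label{eq:fail}
\max(G_j,\eta^d)<G/\eta,\qquad G_{j+k}\le\eta^{k-1}G\quad(k\ge1).
\end{equation}

Fix $j$, and extend the experiment as follows. Split $V$ into $V_1\cup V_2$ by putting each element in $V_2$ independently with probability $1/(j+1)$. Choose independent uniform signs $\gamma_I$, and let
\[
Q=\sum_{I\subseteq V_1,\ |I|=j}\gamma_I\,\partial_IP .
\]
Here $\partial_I$ is the derivative of the multilinear expansion in the variables of $I$. Let $z$ be the uniform point that defines the subcube, and let $z'=z^{\oplus V_2}$. Define the increasing function $\psi(y)=\sgn(y)\log(1+|y|/\eta^d)$ and the random variable
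\[
Z=|\psi(Q(z))-\psi(Q(z'))| .
\]

\emph{$Z$ is small on average.} Condition on $V_1$, on $\gamma$ and on $z_{V_1}$. Then $Q$ is a fixed polynomial of degree at most $d$. The remaining coordinates of $z$ are uniform, and they are flipped independently at a common rate of at most $\delta$. Since $|Q|\le(n+1)^dW$, the values of $\psi(Q)$ lie in an interval of length $O(d\log(nW/\eta))$. Integrate Theorem~\ref{th:gl} over the thresholds in this interval. This gives
\begin{equation}\label{eq:Zsmall}
\E Z\le Cd^2\log(nW/\eta)\sqrt\delta .
\end{equation}

\emph{$Z$ is often large on a subcube that fails at $j$.} Fix such a subcube. Given the split, both $z$ and $z'$ are uniform in it. On the subcube,
\[
Q(z)=\sum_{k\ge0}Q_k(z),\qquad Q_k(z)=\sum_{\substack{I\subseteq V_1\\|I|=j}}\ \sum_{\substack{I\subseteq J\subseteq V\\|J|=j+k}}\hat f(J)\,\gamma_I\prod_{i\in J\setminus I}z_i .
\]
The monomials $\gamma_I\prod_{i\in J\setminus I}z_i$ are orthonormal, so $\E Q_k^2\le d^kG_{j+k}^2$. Write $Q_{\ge2}=\sum_{k\ge2}Q_k$. By \eqref{eq:fail}, for every split,
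\begin{equation}\label{eq:moments}
\E Q_{\ge2}^2\le2d^2\eta^2G^2\le G^2/180000,\qquad\E Q^2\le3G^2/\eta^2 .
\end{equation}

Let $Y$ be the sum of $\hat f(J)^2$ over the sets $J\subseteq V$ of size $j+1$ that have exactly one element in $V_2$. We have $Y\le G^2$ and $\E Y\ge G^2/e$. So $Y\ge G^2/6$ with probability at least $1/5$. Fix such a split.

The difference $Q_1(z)-Q_1(z')$ has degree two in $(\gamma,z)$ and second moment $4Y$. By Bonami's lemma and the Paley--Zygmund inequality \cite[Ch.~9]{OD14}, its absolute value is at least $\sqrt Y\ge G/3$ with probability at least $1/144$. By \eqref{eq:moments}, the bounds
\[
|Q_{\ge2}(z)|\le G/12,\qquad|Q_{\ge2}(z')|\le G/12,\qquad|Q(z)|\le50G/\eta
\]
all hold except with probability $2/1250+3/2500$. Note that $Q_0(z)=Q_0(z')$. So with probability at least $1/250$,
\[
|Q(z)-Q(z')|\ge\frac G6\ge\frac\eta{306}\big(|Q(z)|+\eta^d\big).
\]
Since $\psi'(y)=1/(\eta^d+|y|)$, this implies $Z\ge\log(1+\eta/306)\ge\eta/400$.

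We conclude that $\E Z\ge c\eta\,\PP[\text{the subcube fails at }j]$. Combine this with \eqref{eq:Zsmall} and sum over $j<d$.
\end{proof}

\section{Pseudorandom Generator for Sparse PTFs}

We first analyze a generator with continuous magnitudes. A random vector $\xi\in\{\pm1\}^n$ is \emph{$\lambda$-biased} if every nonempty product of its coordinates has mean at most $\lambda$ in absolute value. With $\kappa$ as in Proposition~\ref{pr:cert}, define for $\omega\in\{\pm1\}$
\[
\mathcal E_\omega=\Big\{x\in\Omega^n:\ \omega\,p(x)\ge\kappa\sum_{a\in A}|c_ax^a|\Big\}.
\]

\begin{thm}\label{th:prg}
There are $k\le K^C$ and $\lambda\ge e^{-K^C}$ for which the following holds. Let $r_1,\dots,r_n$ be $k$-wise independent, each distributed as the absolute value of a sample from $\nu$. Let $\xi$ be $\lambda$-biased and independent of them, and put $X=(\xi_ir_i)_i$. For every $(s,D)$-sparse $p$ and both signs $\omega$,
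\[
\PP[X\in\mathcal E_\omega]\ge\PP_{x\sim\nu^n}[\omega\,p(x)\ge0]-O(\eps^{1/4}).
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Cut $[\eps/n,1-\eps/n]$ into $M$ equal intervals, where $M\ge n$ is a power of two. By the bound on $(\log q)'$, we can take $M\le e^{K^C}$ and give each interval $I$ a positive rational $\tilde r(I)$ with
\[
|\log\tilde r(I)-\log q(U)|\le\frac{\kappa}{4nD}\qquad\text{for all }U\in I .
\]
Such a number can be computed from $I$ in time $K^{O(1)}$.

The generator picks $k$-wise independent uniform intervals $I_1,\dots,I_n$, using $k\log_2M$ bits. It picks a $\lambda$-biased vector $\xi$, using $O(\log(n/\lambda))$ further bits \cite{NN93}. It outputs $\tilde X=(\xi_i\tilde r(I_i))_i$. The seed length is $K^{O(1)}$.

For the analysis, draw $U_i$ uniformly from $I_i$, independently for each $i$, and put $X_i=\xi_iq(U_i)$. Theorem~\ref{th:prg} applies to $X$. Passing from $X$ to $\tilde X$ multiplies each monomial by a factor in $[e^{-\kappa/4},e^{\kappa/4}]$. So $X\in\mathcal E_\omega$ implies $\omega\,p(\tilde X)>0$. Using both values of $\omega$, we see that $\PP[p(\tilde X)\ge0]$ is within $O(\eps^{1/4})$ of the same probability under $\nu^n$, and hence under $N(0,1)^n$. Replacing $\eps$ by $c\eps^4$ completes the proof.
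\end{proof}

Theorem~\ref{th:prg} follows from a sandwiching lemma. A \emph{parity} is a function of the form $\pm\prod_{i\in I}\sgn(x_i)$, where $I$ may be empty.

\begin{lem}[Sandwiching]\label{lm:sandwich}
There is $k\le K^C$ such that for every $(s,D)$-sparse $p$ there are functions $\ell_{+}$ and $\ell_-$ on $\Omega^n$ with the following properties.
\begin{enumerate}
\item[(a)] $\ell_\omega\le\1_{\mathcal E_\omega}$ everywhere.
\item[(b)] $\E\ell_++\E\ell_-\ge1-O(\eps^{1/4})$.
\item[(c)] Each $\ell_\omega$ is a sum of $O(s^2)$ terms $\chi h$. Here $\chi$ is a parity, $h$ has order at most $k$, and $\|h\|_1=O(W^2)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:prg}]
Consider one term $\chi h$. For a fixed sign vector $\xi$, the mean $\bar h(\xi)$ of $h$ over the magnitudes is the same for $k$-wise independent magnitudes as for independent ones. The function $\bar h$ has degree at most $k$, and its Fourier coefficients are at most $\|h\|_1$ in absolute value. So the absolute values of the Fourier coefficients of $\chi\bar h$ sum to $O((n+1)^kW^2)$. Take $\lambda=c\eps/(s^2W^2(n+1)^k)$. Then $|\E\ell_\omega(X)-\E\ell_\omega|\le\eps$. By (a) and (b),
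\[
\PP[X\in\mathcal E_\omega]\ge\E\ell_\omega-\eps\ge1-\E\ell_{-\omega}-O(\eps^{1/4})\ge\PP[\omega\,p(x)\ge0]-O(\eps^{1/4}).\qedhere
\]
\end{proof}

\subsection{Analysis of the sandwiching step}

Let $\rho$ be a $\delta$-restriction and let $x\sim\rho$. For a function $g$ of restrictions, define
\[
Tg(x)=\E[g(\rho)\mid x].
\]
We need to approximate $Tg$ by a function of low order. We need this in $L^4$, because the approximant will be squared twice. Simply truncating the Efron--Stein expansion does not work in that norm. We use holomorphic semigroups instead (compare \cite{EI20}), together with a change of variable of the kind used by Barvinok \cite{Bar16}.

\begin{lem}\label{lm:L4}
Let $|g|\le1$ and $0<\eta<1/2$. There is a real function $F$ of order at most $(2/\delta)^C\log(1/\eta)$ with $\|F-Tg\|_4\le\eta$.
\end{lem}

\begin{proof}
The adjoint of $T$ averages over a point of $\rho$, so $TT^*=N_{1-\delta/2}$. Hence $N_wT$ is a contraction in $L^2$ whenever $|w|^2(1-\delta/2)\le1$. Put $t=\delta/4$. The operator $N_{e^{-z}}T$ is then a contraction in $L^2$ for $\operatorname{Re}z\ge-t$. It is a contraction in $L^\infty$ for real $z\ge0$.

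Fix real numbers $y$ and $\vartheta$ with $|\vartheta|\le\pi/2$, and substitute $z=t(\cosh(y+i\vartheta\zeta)-1)$. On the strip $0\le\operatorname{Re}\zeta\le1$ we have $\operatorname{Re}z\ge-t$. On its left edge, $z$ is real and nonnegative. Stein's interpolation theorem \cite{Ste56} shows that $N_{e^{-z}}T$ is a contraction in $L^4$ at $\zeta=1/2$. As $y$ and $\vartheta$ vary, the numbers $\cosh(y+i\vartheta/2)$ fill the region
\[
\{\alpha+i\beta:\ \alpha>0,\ \alpha^2-\beta^2\ge1/2\}.
\]
This region contains the sector $3/4+\{|\arg|\le\pi/4\}$. Therefore $h=N_{e^{t/4}}Tg$ satisfies
\begin{equation}\label{eq:spiral}
\|N_wh\|_4\le1\qquad\text{whenever }w=0\text{ or }|\arg w|\le\log(1/|w|).
\end{equation}

The map $\phi(\zeta)=1-(1-\zeta)^{1/100}$ sends the open unit disc into the set in \eqref{eq:spiral}. To check this, let $w=\phi(\zeta)$ and $e_0=1-\operatorname{Re}w$. Then $0<e_0<1.007$ and $|\operatorname{Im}w|\le0.016\,e_0$. If $|w|\le e^{-\pi}$, there is nothing to prove. Otherwise $\operatorname{Re}w>0.03$, and so
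\[
|\arg w|\le0.54\,e_0\le1-|w|\le\log(1/|w|).
\]

Thus $\Psi(\zeta)=N_{\phi(\zeta)}h=\sum_j\phi(\zeta)^jh^{=j}$ is analytic on the disc and has $L^4$ norm at most $1$. Its Taylor coefficients $\Psi_i$ are real, and $\|\Psi_i\|_4\le1$ by Cauchy's formula. Since $\phi(0)=0$, the coefficient $\Psi_i$ has order at most $i$.

Finally, $Tg=\Psi(\zeta_0)$, where $1-\zeta_0=(1-e^{-t/4})^{100}\ge(\delta/32)^{100}$. The partial sum $F=\sum_{i\le m}\zeta_0^i\Psi_i$ has error at most $\zeta_0^{m+1}/(1-\zeta_0)$. This is at most $\eta$ for some $m\le(2/\delta)^C\log(1/\eta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:sandwich}]
Use $\delta=\delta_0$ from Theorem~\ref{th:label}. For each of the at most $2s$ labels $j$, let $g_j(\rho)=\mu_\rho^{-1/2}$ if $j(\rho)=j$, and $g_j(\rho)=0$ otherwise. Then $0\le g_j\le1$. By Lemma~\ref{lm:L4}, there are functions $F_j$ of order at most $m\le K^C$ with $\|F_j-Tg_j\|_4\le\eps/(sW)$. In particular $\|F_j\|_4\le2$. Write $e_j(x)=\1[j(x)=j]$. We claim that
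\begin{equation}\label{eq:partition}
\Big\|\sum_j\big|P_jF_j^2-e_j\big|\Big\|_2=O(\eps^{1/4}).
\end{equation}
By H\"older's inequality, $\sum_j\|P_j(F_j^2-(Tg_j)^2)\|_2=O(\eps)$. So it suffices to prove \eqref{eq:partition} with $Tg_j$ in place of $F_j$.

Let $Y=|P_{j(\rho)}(x)/\mu_\rho|^{1/2}$, with $Y=0$ if $j(\rho)=\bot$. When $j(\rho)\ne\bot$,
\[
(Y-1)^4\le(Y^2-1)^2\le\big(P_{j(\rho)}(x)/\mu_\rho-1\big)^2 .
\]
Admissibility and Theorem~\ref{th:label} therefore give $\E(Y-1)^4=O(\eps)$. Put
\[
b_j(x)=|P_j(x)|^{1/2}\,Tg_j(x)=\E\big[Y\,\1[j(\rho)=j]\ \big|\ x\big].
\]
By the triangle inequality,
\[
\sum_j|b_j(x)-e_j(x)|\le Z(x):=\E\big[\,|Y-1|+2\cdot\1[j(\rho)\ne j(x)]\ \big|\ x\big].
\]
By Jensen's inequality and Theorem~\ref{th:label}, $\|Z\|_4=O(\eps^{1/4})$. Since $P_j(Tg_j)^2=\sgn(P_j)\,b_j^2$, we have the pointwise bound
\[
\sum_j\big|P_j(Tg_j)^2-e_j\big|\le2Z+Z^2+2\cdot\1[P_{j(x)}(x)\le0].
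\]
The right side has $L^2$ norm $O(\eps^{1/4})$. This proves \eqref{eq:partition}.

For $j=(a,\tau)$, let $\chi_j(x)=\tau\sgn(c_ax^a)$, which is a parity. Define
\[
u_\omega=\sum_j\frac{1+\omega\chi_j}2\,P_jF_j^2,\qquad\ell_\omega=2u_\omega-u_\omega^2 .
\]

\emph{Property (a).} We always have $\ell_\omega\le1$, and $\ell_\omega\le0$ when $u_\omega\le0$. If $u_\omega(x)>0$, then some $j$ has $\chi_j(x)=\omega$ and $P_j(x)>0$. Proposition~\ref{pr:cert}(i) then gives $x\in\mathcal E_\omega$.

\emph{Property (b).} Let $I_\omega(x)=\1[\chi_{j(x)}(x)=\omega]$, so that $I_++I_-=1$. By \eqref{eq:partition}, $\|u_\omega-I_\omega\|_2=O(\eps^{1/4})$. Since $I_\omega$ takes only the values $0$ and $1$,
\[
\ell_\omega-I_\omega=2(1-I_\omega)(u_\omega-I_\omega)-(u_\omega-I_\omega)^2 .
\]
Take expectations and add over $\omega$.

\emph{Property (c).} Expand $\ell_\omega$. Each of its $O(s^2)$ terms is a parity times a bounded constant times either $P_jF_j^2$ or $P_jP_{j'}F_j^2F_{j'}^2$. These functions have order at most $k=2d+4m\le K^C$ and $L^1$ norm at most $16W^2$.
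\end{proof}

\end{document}
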